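# Radial convolution operators on Lorentz spaces over free groups and homogeneous trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pytlik and Szwarc characterized the nonnegative radial kernels of weak type (2,2) and of restricted weak type (2,2) on a free group. We characterize all complex radial kernels that map $\ell^{p,s}$ into $\ell^{p,t}$, for $1<p<\infty$ and $1\le s\le p\le t\le\infty$. The condition is that a weighted Abel transform convolves $\ell^s(\mathbb Z)$ into $\ell^t(\mathbb Z)$. The constants are independent of the rank and stay bounded as $p$ crosses 2. At $p=2$ the range of $(s,t)$ is optimal. We also disprove the conjecture of Pytlik and Szwarc, find the correct criterion, and sharpen their main estimate to an identity.

## 1. Introduction

Let $X$ be the homogeneous tree of degree $q+1\ge3$, with counting measure. For a complex sequence $f=(f_n)_{n\ge0}$ and a finitely supported function $g$ on $X$, put
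$$T_fg(x)=\sum_{y\in X}f_{d(x,y)}\,g(y),\qquad b_n=q^{n/2}f_n .$$
For $q=2k-1$, this is convolution on the free group $\mathbb F_k$ with the function equal to $f_n$ on words of length $n$.

Let $\|T_f\|_{p;s,t}\in[0,\infty]$ be the best constant in $\|T_fg\|_{p,t}\le C\|g\|_{p,s}$, where $\|\cdot\|_{p,s}$ is the Lorentz norm. For a sequence $k$ on $\mathbb Z$, let $\|k\|_{s\to t}$ be the best constant in $\|k*u\|_t\le C\|u\|_s$ for finitely supported $u$. Finiteness of $\|T_f\|_{p;s,t}$ forces $f_n\to0$, and we assume $f_n\to0$ throughout.

### Previous results

Pytlik and Szwarc [PS] proved
$$\|T_f\|_{2;2,\infty}^2\lesssim\sum_{n,m}|b_n||b_m|\,(1+\min(n,m)),\qquad \|T_f\|_{2;1,\infty}\lesssim\sum_n|b_n|, \tag{1}$$
together with the reverse inequalities when $f\ge0$. The first estimate is their main theorem. The second also follows from Veca's endpoint Kunze–Stein theorem [V], the analogue for trees of a theorem of Ionescu [I].

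They also estimated $\|T_f\|_{2;s,t}$ for the indicator of a single sphere. They conjectured that, for $f\ge0$ and $1\le s\le2$,
$$\|T_f\|_{2;s,\infty}<\infty\iff\sum_{n,m}b_nb_m\big(1+\min(n,m)^{1/s'}\big)<\infty. \tag{2}$$
(The arXiv text prints $q^{-(n+m)/2}$ in the theorem and the conjecture. The proof shows that $q^{(n+m)/2}$ is meant.)

For $1<p<2$, the nonnegative kernels of strong type $(p,p)$ were found by Pytlik [P], and those of weak type in [CMS1] and [PS]. For complex kernels and $p\ne2$, Celotto, Meda and Wróbel [CMW] characterized strong type $(p,p)$ in terms of convolution on $\ell^p(\mathbb Z)$. The necessity of their condition is due to Cowling, Meda and Setti [CMS2]. The constants in the proof in [CMW] blow up as $p\to2$. Strong type (2,2) is settled by the Plancherel theorem.

Kumar and Rano [KR] proved an $\ell^{2,1}$ restriction theorem for the Helgason–Fourier transform at a fixed spectral parameter. Tracking their constant should give another route to the upper bound in the single case $s=2$ of Corollary B(i) below.

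### New results

Call $a:\mathbb Z\to\mathbb C$ an *Abel sequence* of $f$ if it is bounded, even, and satisfies
$$a(n)-a(n+2)=q^{n/2}(f_n-f_{n+2}),\qquad n\ge0. \tag{3}$$
Two Abel sequences differ by a sequence of period 2. If the series
$$\tau_n=\sum_{j\ge0}b_{n+2j}$$
converge, possibly conditionally, then the classical Abel transform
$$\mathcal Af(n)=b_{|n|}+(1-q^{-1})\sum_{j\ge1}b_{|n|+2j}=\tau_{|n|}-q^{-1}\tau_{|n|+2}$$
is the unique Abel sequence that tends to zero. Its Fourier series is the spherical transform of $f$. Put
$$\delta=\frac1p-\frac12,\qquad a_p(n)=q^{\delta n}a(n),\qquad M_{p;s,t}(f)=\inf_a\|a_p\|_{s\to t}.$$
The infimum is over all Abel sequences, with $\inf\emptyset=\infty$. It is needed only for $(p,s,t)=(2,1,\infty)$: in every other case, only $a=\mathcal Af$ can give a finite value (Lemma 4).

**Theorem A.** *Let $1<p<\infty$ and $1\le s\le p\le t\le\infty$. For every complex $f$,*
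$$C_p^{-1}M_{p;s,t}(f)\le\|T_f\|_{p;s,t}\le C_p\,M_{p;s,t}(f).$$
*The constant $C_p$ is independent of $q,s,t$ and is bounded for $p$ in compact subsets of $(1,\infty)$. The left inequality holds for all $s,t\in[1,\infty]$.*

For $s=t=p$, only the uniformity of the constants is new. To my knowledge, the characterization in this range of Lorentz indices is new, and at $p=2$ it is new even for nonnegative kernels. At the endpoints it is explicit.

**Corollary B.** *Let $f$ be complex.*

1. *For $1<s\le2$ we have $\|T_f\|_{2;s,\infty}\asymp\|\tau\|_{s'}$, where the right side is $\infty$ if one of the series diverges. In particular, $T_f$ is of weak type (2,2) if and only if*
$$\sum_{n\ge0}\Big|\sum_{j\ge0}q^{(n+2j)/2}f_{n+2j}\Big|^2<\infty .$$
2. *The restricted weak type (2,2) norm satisfies $\|T_f\|_{2;1,\infty}\asymp\sup_{n,J\ge0}\big|\sum_{j=0}^Jb_{n+2j}\big|$.*
3. *For $1<p<2$ we have $\|T_f\|_{p;p,\infty}\asymp_p\|(q^{n/p}f_n)_n\|_{p'}$.*

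We refer to these parts as (i)–(iii). They remove the sign condition from all three characterizations in [PS]. The upper bound in (iii) is from [CMS1].

For example, let $b_n=i^n(n+1)^{-\alpha}$. Then $T_f$ is of weak type (2,2) exactly when $\alpha>1/2$, and of restricted weak type exactly when $\alpha\ge0$. The estimates (1) require $\alpha>3/2$ and $\alpha>1$, respectively.

**Corollary C.** *Conjecture (2) is false for every $1<s\le2$. For $1<s<2$ no change of weights repairs it: there is no $w\ge0$ such that, for all $f\ge0$, the finiteness of $\|T_f\|_{2;s,\infty}$ is equivalent to $\sum w(n,m)f_nf_m<\infty$.*

The next theorem concerns the other Lorentz indices. Its constants may depend on $q,p,s,t$.

**Theorem D.**

*(a) If $f\ge0$, then $\|T_f\|_{p;s,t}\asymp M_{p;s,t}(f)$ for all $1<p<\infty$ and all $s,t\in[1,\infty]$.*

*(b) For $N\ge2$, let $W_N$ be the radial operator with Abel transform $1_{\{-N,N\}}$ (the discrete wave propagator). For $1\le s\le t\le\infty$,*
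$$\|W_N\|_{2;s,t}\asymp N^{\max(0,\;1/t-1/2,\;1/2-1/s)}.$$

Since $\|1_{\{-N,N\}}\|_{s\to t}\le2$, it follows that for $p=2$ and $s\le t$ the equivalence in Theorem A holds for complex kernels **if and only if** $s\le2\le t$. We do not claim that the range is optimal for $p\ne2$.

Finally, the proof of the main theorem of [PS] estimates the following supremum up to constant factors. We compute it.

**Theorem E.** *If $f\ge0$, then, with values in $[0,\infty]$,*
$$\sup_{0<|E|<\infty}\frac{\|T_f1_E\|_2^2}{|E|}=\sum_{m,n\in\mathbb Z}q^{-|m-n|/2}\,\mathcal Af(m)\,\mathcal Af(n).$$

**Method.** We use horocyclic coordinates, as in [I, V, CMW], and martingale differences on the boundary, as in [MZ, KR]. In these terms $T_f$ is a Toeplitz form minus a sum of Hankel forms, all built from the same Abel sequence. The main step is to sum the Hankel forms with the martingale square function. This needs no decay in the martingale index, so it works at $p=2$.

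## 2. Preliminaries

### Lorentz spaces

For a function $F$ on a measure space, let $\mu_F(\lambda)=\mu\{|F|>\lambda\}$ and
$$\|F\|_{p,s}=\Big(\int_0^\infty s\lambda^{s-1}\mu_F(\lambda)^{s/p}\,d\lambda\Big)^{1/s},\qquad \|F\|_{p,\infty}=\sup_\lambda\lambda\,\mu_F(\lambda)^{1/p}.$$
The pairing $\langle g,g'\rangle=\sum_xg(x)g'(x)$ is bilinear. We use two standard facts [H]. Their constants are uniform in the second index and locally uniform in $p$.

* **Duality.** On $X$, $\|F\|_{p,t}$ is comparable to the supremum of $|\langle F,g'\rangle|$ over finitely supported $g'$ with $\|g'\|_{p',t'}\le1$.
* **Marcinkiewicz interpolation.** A sublinear operator bounded on $L^{p_0}$ and $L^{p_1}$ is bounded on $L^{p,s}$ for $p_0<p<p_1$ and $1\le s\le\infty$.

In Sections 2 and 3, all implied constants depend only on $p$ and are locally bounded in $p$. The first lemma is a version of [P, Lemma 1].

**Lemma 1.** *Let $B_h$ be disjoint sets, indexed by finitely many integers $h$, with $\beta q^h\le\mu(B_h)\le2\beta q^h$. If $|F|=\sum_hq^{-h/p}|u(h)|1_{B_h}$, then $\|F\|_{p,s}\asymp\beta^{1/p}\|u\|_s$ for $1\le s\le\infty$.*

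*Proof.* If $A\subset\mathbb Z$ is finite with maximum $m$, then every $\ell^r$ norm of $(q^{h/p})_{h\in A}$, $1\le r\le\infty$, lies between $q^{m/p}$ and $(1-2^{-1/p})^{-1}q^{m/p}$. Apply this with $r=p$ and $r=s$ to $A_\lambda=\{h:q^{-h/p}|u(h)|>\lambda\}$. It gives
$$\mu_F(\lambda)^{1/p}\asymp\beta^{1/p}\,\|(q^{h/p})_{h\in A_\lambda}\|_s .$$
For $s<\infty$, we have $\int_0^\infty s\lambda^{s-1}\sum_{h\in A_\lambda}q^{hs/p}\,d\lambda=\|u\|_s^s$. For $s=\infty$, we have $\sup_\lambda\lambda\max_{h\in A_\lambda}q^{h/p}=\|u\|_\infty$. ∎

### The tree of $q$-adic intervals

Let $\Omega=[0,\infty)$ with Lebesgue measure. Identify $X$ with the set of intervals
$$[mq^{-h},(m+1)q^{-h}),\qquad m\ge0,\ h\in\mathbb Z .$$
Call $h$ the *level* of the interval. Each interval is adjacent to its parent and to its $q$ children. Any two intervals have a common ancestor, so this graph is the homogeneous tree of degree $q+1$.

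For $g$ on $X$, define functions on $\Omega$ by
$$g_h=\sum_{x\text{ of level }h}g(x)1_x .$$
Then $\langle g,g'\rangle=\sum_hq^h\int g_hg'_h$. Let $\mathbb E_k$ be averaging over the intervals of level $k$, and set
$$D_k=\mathbb E_k-\mathbb E_{k-1},\qquad S\varphi=\Big(\sum_{k\in\mathbb Z}|D_k\varphi|^2\Big)^{1/2}.$$
Note that $D_kg_h=0$ for $k>h$.

Burkholder's square function inequality [B] gives $\|S\varphi\|_r\le C_r\|\varphi\|_r$ for $1<r<\infty$, with $C_r$ independent of $q$. To pass from probability spaces to $\Omega$, apply it on each interval of level $-N$, add the $r$-th powers, and let $N\to\infty$.

**Lemma 2.** *Let $1<p<\infty$ and $1\le s\le p$. Let $g$ be finitely supported, and put $G_h=q^{h/p}g_h$. Then*
$$\Big\|\Big(\sum_h|G_h|^s\Big)^{1/s}\Big\|_{L^p(\Omega)}+\Big\|\Big(\sum_h(SG_h)^s\Big)^{1/s}\Big\|_{L^p(\Omega)}\lesssim\|g\|_{p,s}.$$

*Proof.* Give $Y=\Omega\times\mathbb Z$ the measure equal to $q^h\,d\omega$ on $\Omega\times\{h\}$. Let $F$ be a function on $Y$ supported on finitely many levels, and put
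$$m(\omega,\lambda)=\sum_{h:\,|F(\omega,h)|>\lambda}q^h .$$
For fixed $\omega$, Lemma 1 on $\mathbb Z$ with masses $q^h$ gives
$$\sum_h|q^{h/p}F(\omega,h)|^s\le C^s\int_0^\infty s\lambda^{s-1}m(\omega,\lambda)^{s/p}\,d\lambda .$$
Take the $L^{p/s}(\Omega)$ norm and use Minkowski's inequality, which applies because $p/s\ge1$. Since $\int m(\omega,\lambda)\,d\omega=\mu_F(\lambda)$, we obtain
$$\Big\|\Big(\sum_h|q^{h/p}F(\cdot,h)|^s\Big)^{1/s}\Big\|_{L^p(\Omega)}\le C\|F\|_{L^{p,s}(Y)}. \tag{4}$$

The function $\tilde g(\omega,h)=g_h(\omega)$ has the same distribution as $g$. The sublinear operator $\tilde S$ that applies $S$ on each level is bounded on $L^r(Y)$ for all $1<r<\infty$. Hence it is bounded on $L^{p,s}(Y)$. Now apply (4) to $\tilde g$ and to $\tilde S\tilde g$. ∎

**Lemma 3.** *If $a$ is an Abel sequence of $f$ and $g,g'$ are finitely supported, then*
$$\langle T_fg,g'\rangle=\sum_{h,l}q^{(h+l)/2}\Big[a(l-h)\int g_hg'_l-\sum_{k\le\min(h,l)}a(h+l-2k+2)\int D_kg_h\,D_kg'_l\Big]. \tag{5}$$

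*Proof.* By orthogonality, $\sum_k\int|D_kg_h\,D_kg'_l|\le\|g_h\|_2\|g'_l\|_2$, so the series converges absolutely.

By bilinearity we may take $g$ and $g'$ to be the point masses at vertices $x$ and $y$, of levels $h$ and $l$. Put $m=\min(h,l)$. Let $c\le m$ be the level of the smallest interval of $X$ containing both, so that $d(x,y)=h+l-2c$. For $k\le m$,
$$e_k:=\int\mathbb E_k1_x\,\mathbb E_k1_y=\begin{cases}q^{k-h-l},&k\le c,\\0,&c<k\le m.\end{cases}$$
Moreover $\int1_x1_y=e_m$ and $\int D_k1_x\,D_k1_y=e_k-e_{k-1}$. Since $a$ is even, $a(l-h)=a(h+l-2m)$. Summation by parts turns the right side of (5) into
$$q^{(h+l)/2}\sum_{k\le m}\big[a(h+l-2k)-a(h+l-2k+2)\big]e_k .$$
Substitute $n=h+l-2k$ and use (3). The expression becomes $\sum_{n\in d(x,y)+2\mathbb N_0}(f_n-f_{n+2})=f_{d(x,y)}$. ∎

## 3. Proof of Theorem A

### Upper bound

Fix an Abel sequence $a$ with $M=\|a_p\|_{s\to t}<\infty$. By duality it suffices to prove
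$$|\langle T_fg,g'\rangle|\lesssim M\,\|g\|_{p,s}\,\|g'\|_{p',t'}. \tag{6}$$
The form on the left is symmetric. Also $a_{p'}(n)=a_p(-n)$, so $\|a_{p'}\|_{t'\to s'}=M$. Thus (6) is unchanged when $(p,s,t)$ is replaced by $(p',t',s')$. We may therefore assume $p\le2$, that is, $\delta\ge0$.

Put $G_h=q^{h/p}g_h$ and $G'_l=q^{l/p'}g'_l$. Let $\gamma_j=q^{-2\delta(j+1)}$ for $j\ge0$ and $\gamma_j=0$ for $j<0$. Since $q^{(h+l)/2}=q^{h/p}q^{l/p'}q^{\delta(l-h)}$, formula (5) reads $\langle T_fg,g'\rangle=\int_\Omega(I_1-I_2)$, where
$$I_1=\sum_{h,l}a_p(l-h)\,G_hG'_l,\qquad I_2=\sum_k\sum_{h,l}a_p(h+l-2k+2)\,(\gamma_{h-k}D_kG_h)\,(D_kG'_l).$$

We estimate both terms at each point of $\Omega$. By the definition of $M$,
$$|I_1|\le M\,\|(G_h)_h\|_s\,\|(G'_l)_l\|_{t'}. \tag{7}$$

For fixed $k$, the substitution $h\mapsto2k-2-h$ turns the inner sum of $I_2$ into a convolution form with kernel $a_p$. This gives the first line below. The second is Hölder's inequality in $k$. The third is Minkowski's inequality, which applies because $s\le p$ and $t'\le p'$:
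$$\begin{aligned}
|I_2|&\le M\sum_k\|\gamma_{h-k}D_kG_h\|_{\ell^s_h}\,\|D_kG'_l\|_{\ell^{t'}_l}\\
&\le M\,\|\gamma_{h-k}D_kG_h\|_{\ell^p_k(\ell^s_h)}\,\|D_kG'_l\|_{\ell^{p'}_k(\ell^{t'}_l)}\\
&\le M\,\|\gamma_{h-k}D_kG_h\|_{\ell^s_h(\ell^p_k)}\,\|D_kG'_l\|_{\ell^{t'}_l(\ell^{p'}_k)} .
\end{aligned}$$

Since $p'\ge2$, we have $\|D_kG'_l\|_{\ell_k^{p'}}\le SG'_l$. Since $1/p=1/2+\delta$, Hölder's inequality gives
$$\|\gamma_{h-k}D_kG_h\|_{\ell^p_k}\le\|\gamma\|_{1/\delta}\,SG_h=(q^2-1)^{-\delta}\,SG_h\le SG_h .$$
This includes the case $\delta=0$, where $\|\gamma\|_\infty=1$. Therefore
$$|I_2|\le M\,\|(SG_h)_h\|_s\,\|(SG'_l)_l\|_{t'}. \tag{8}$$

Integrate (7) and (8) over $\Omega$ and use Hölder's inequality with exponents $p,p'$. Lemma 2, applied with $(p,s)$ and with $(p',t')$, yields (6).

### Lower bound

Let $s,t\in[1,\infty]$ be arbitrary, and suppose that $K=\|T_f\|_{p;s,t}<\infty$. Let $a^0$ be any even solution of (3), not assumed to be bounded.

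Put $\psi=1_{[0,1)}-1_{[1,2)}$. Then $D_0\psi=\psi$, and $D_k\psi=0$ for $k\ne0$. For sequences $u,v$ finitely supported in $\mathbb N_0$, define $g,g'$ by
$$g_h=q^{-h/p}u(h)\psi,\qquad g'_l=q^{-l/p'}v(l)\psi .$$
Lemma 1 gives $\|g\|_{p,s}\asymp\|u\|_s$ and $\|g'\|_{p',t'}\asymp\|v\|_{t'}$. We claim that
$$\langle T_fg,g'\rangle=2\sum_{h,l\ge0}q^{\delta(l-h)}\big[a^0(l-h)-a^0(l+h+2)\big]u(h)v(l). \tag{9}$$
Indeed, by (3) each bracket is a finite linear combination of the $f_n$, independent of the choice of $a^0$. So both sides involve only finitely many $f_n$, and (9) follows from Lemma 3 applied to a truncation of $f$.

The sum in (9) is therefore at most $CK\|u\|_s\|v\|_{t'}$ in modulus. Taking for $u,v$ the point masses at $h$ and at $l\in\{h,h+1\}$ shows that $a^0$ is bounded. Hence there are $L_i\to\infty$ such that
$$z(n)=\lim_{i\to\infty}\frac1{L_i}\sum_{R=1}^{L_i}a^0(n+2R)$$
exists for $n=0,1$. The limit then exists for all $n$ and has period 2. So $a=a^0-z$ is an Abel sequence.

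In (9), translate both $u$ and $v$ to the right by $R$, average over $1\le R\le L_i$, and let $i\to\infty$. Since $l+h+2\equiv l-h\pmod 2$, we get
$$\Big|\sum_{h,l}a_p(l-h)u(h)v(l)\Big|\le CK\|u\|_s\|v\|_{t'} .$$
By translation invariance this holds for all finitely supported $u,v$ on $\mathbb Z$. Thus $\|a_p\|_{s\to t}\le CK$. ∎

## 4. Explicit criteria and the conjecture

Testing on point masses and using Hölder's inequality gives
$$\|k\|_{s\to t}\ge\max(\|k\|_t,\|k\|_{s'}),\qquad\|k\|_{s\to\infty}=\|k\|_{s'} . \tag{10}$$

**Lemma 4.** *The formulas*
$$\sigma_n=\sum_{j\ge0}q^{-j}a(n+2j),\qquad a(n)=\sigma_{|n|}-q^{-1}\sigma_{|n|+2}$$
*give a bijection between the Abel sequences of $f$ and the bounded solutions of $\sigma_n-\sigma_{n+2}=b_n$, $n\ge0$. For $p\le2$ and $1\le r\le\infty$, we have $\|a_p\|_r\asymp\|(q^{\delta n}\sigma_n)_n\|_r$ with absolute constants.*

*If $\|a_p\|_{s\to t}<\infty$ for some $(p,s,t)\ne(2,1,\infty)$, then the series $\tau_n$ converge, $\sigma=\tau$, and $a=\mathcal Af$.*

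*Proof.* Let $(B\sigma)_n=\sigma_{n+2}$. On $\mathbb N_0$ the formulas say $\sigma=(I-B/q)^{-1}a$ and $a=(I-B/q)\sigma$. If $a$ satisfies (3), then
$$\sigma_n-\sigma_{n+2}=q^{n/2}\sum_{j\ge0}(f_{n+2j}-f_{n+2j+2})=b_n .$$
Conversely, $(I-B)\sigma=b$ implies $(I-B)a=(I-B/q)b$, which is (3).

For $p\le2$, the operator $B$ has norm at most $q^{-2\delta}\le1$ with respect to $\|(q^{\delta n}\sigma_n)_n\|_r$. Also $|a_p(-n)|\le|a_p(n)|$ for $n\ge0$. These two facts give the norm equivalence.

Under the last hypothesis, (10) and the evenness of $a$ give $a(n)\to0$. Hence $\sigma_n\to0$, and telescoping gives $\sigma=\tau$. ∎

**Proof of Corollary B.** By Theorem A, (10) and Lemma 4, for $s\le p\le2$ we have
$$\|T_f\|_{p;s,\infty}\asymp\inf\big\{\|(q^{\delta n}\sigma_n)_n\|_{s'}:\ (I-B)\sigma=b\big\}.$$

(i) A solution in $\ell^{s'}$ tends to zero, so it must be $\tau$. Conversely, $\tau$ is a solution whenever the series converge.

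(ii) Every solution satisfies $\sum_{j=0}^Jb_{n+2j}=\sigma_n-\sigma_{n+2J+2}$. Conversely, the solution with $\sigma_0=\sigma_1=0$ is bounded by the supremum of these sums.

(iii) Here $B$ has norm at most $2^{-2\delta}<1$ on the weighted space, so $I-B$ is invertible there. ∎

**Proof of Corollary C.** Put $r=s'<\infty$ and take $b_n=(n+1)^{-1-1/r}$. Then $\tau_n\asymp(n+1)^{-1/r}$, so $\|T_f\|_{2;s,\infty}=\infty$ by Corollary B(i). But the sum in (2) is at most
$$\Big(\sum_nb_n\Big)^2+\Big(\sum_nn^{1/(2r)}b_n\Big)^2<\infty .$$
This disproves (2). It also disproves the version with the misprinted exponent, whose sum is smaller.

Now let $r>2$. Given a bounded nonnegative sequence $(x_k)_{k\ge1}$, put $b_{2^k}=2^{-k/r}x_k$, and $b_n=0$ for all other $n$. Then $\tau_n=0$ for odd $n$. For $j\ge2$ and each of the $2^{j-2}$ even numbers $n\in(2^{j-1},2^j]$,
$$2^{j/r}\tau_n=\sum_{k\ge j}2^{-(k-j)/r}x_k .$$
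Hence $\tau\in\ell^r$ if and only if $x\in\ell^r$.

A weight $w$ as in the statement would therefore give a symmetric matrix $V\ge0$ such that, for bounded $x\ge0$,
$$\sum_{j,k}V(j,k)x_jx_k<\infty\iff x\in\ell^r .$$
The sequence $x_k=k^{-1/2}$ lies in $\ell^r$. So for every finite set $\Lambda$,
$$\sum_k\frac1k\Big(V(k,k)+2\sum_{j\in\Lambda}V(j,k)\Big)<\infty,$$
and the bracket has lower limit zero as $k\to\infty$. Choose $k_1<k_2<\cdots$ inductively so that
$$V(k_i,k_i)+2\sum_{j<i}V(k_j,k_i)<2^{-i}.$$
The indicator of $\{k_1,k_2,\dots\}$ makes the quadratic form finite but is not in $\ell^r$. This is a contradiction. ∎

## 5. Proof of Theorem D

### (a) Nonnegative kernels

The lower bound and the case $(p,s,t)=(2,1,\infty)$ are contained in Theorem A. By Lemma 4 we may assume that $a=\mathcal Af$ exists and that $M_{p;s,t}(f)=\|a_p\|_{s\to t}<\infty$. Since $f\ge0$, we have $\tau_{|n|}\le2a(n)$.

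Let $\pi$ be the parent map, and let $E,F\subset X$ be finite. At most $\min(q^i|E|,q^j|F|)$ pairs $(x,y)\in F\times E$ satisfy $\pi^ix=\pi^jy$. Every pair satisfies such a relation with $i+j=d(x,y)$. So, as in the counting arguments of [PS],
$$\langle T_f1_E,1_F\rangle\le\sum_{i,j\ge0}f_{i+j}\min(q^i|E|,q^j|F|). \tag{11}$$

Given a finitely supported $g$, enumerate $X$ so that $|g(x_1)|\ge|g(x_2)|\ge\cdots$. For $h\ge0$ put
$$u(h)=q^{h/p}|g(x_{q^h})|,\qquad E_h=\{x_m:q^h\le m<q^{h+1}\}.$$
Then $|g|\le\sum_hq^{-h/p}u(h)1_{E_h}$. Also $\|u\|_s\lesssim\|g\|_{p,s}$, by Lemma 1 applied to the sets $\{x_m:q^{h-1}<m\le q^h\}$. Treat $g'$ in the same way with exponent $p'$, obtaining $v$ with $\|v\|_{t'}\lesssim\|g'\|_{p',t'}$.

The sequence $\kappa(n)=\min(q^{-n/p'},q^{n/p})$ is summable on $\mathbb Z$, and
$$q^{-h/p-l/p'}\min(q^{i+h},q^{j+l})=q^{(i+j)/2}\,q^{\delta(i-j)}\,\kappa(l-h-i+j).$$
Apply (11) and sum first over the pairs $(i,j)$ with $i-j=n$. This gives
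$$|\langle T_fg,g'\rangle|\le q\sum_{h,l,n}q^{\delta n}\tau_{|n|}\,\kappa(l-h-n)\,u(h)v(l)\le2q\,\|\kappa\|_1\,\|a_p\|_{s\to t}\,\|u\|_s\|v\|_{t'} .$$
Duality completes the proof. ∎

### (b) The wave propagator

By (3), the kernel of $W_N$ is given by
$$f_N=q^{-N/2},\qquad f_n=(1-q)q^{-N/2}\quad(0\le n<N,\ n\equiv N\bmod 2),$$
and $f_n=0$ otherwise. The case $s\le2\le t$ follows from Theorem A. The case $2<s\le t$ is dual to the case $s\le t<2$, which we now treat.

*Lower bound.* Let $I=[0,q^N)$, and let $\omega_j$ be the coefficient of $q^j$ in the base-$q$ expansion of $\omega$. Put
$$\rho_j(\omega)=1_I(\omega)\,e^{2\pi i\omega_j/q},\qquad0\le j\le N-2 .$$
Then $D_{-j}\rho_j=\rho_j$. Let $g$ be supported on level 0, with $g_0=\sum_j\rho_j$.

For the normalized measure on $I$, the $\rho_j$ are independent, unimodular and of mean zero. Hence $\|g\|_4^4\le3N^2q^N$, and so $\mu_g(\lambda)\le q^N\min(1,3N^2\lambda^{-4})$. It follows that
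$$\|g\|_{2,s}\lesssim\|g\|_{2,1}\lesssim q^{N/2}N^{1/2}.$$

By (5), with $a=1_{\{-N,N\}}$,
$$(W_Ng)_l=q^{-l/2}\Big[a(l)\,\mathbb E_lg_0-\sum_{k\le\min(0,l)}a(l-2k+2)\,D_kg_0\Big].$$
Take $l=N-2-2j$ with $0\le j\le N-2$. Then $a(l)=0$, and only the term $k=-j$ survives. So $(W_Ng)_l=-q^{-l/2}\rho_j$.

Thus, for $N-1$ different levels $l$, we have $|W_Ng|=q^{-l/2}$ on $q^{N+l}$ vertices of level $l$. Lemma 1 gives $\|W_Ng\|_{2,t}\gtrsim q^{N/2}N^{1/t}$. Therefore $\|W_N\|_{2;s,t}\gtrsim N^{1/t-1/2}$.

*Upper bound.* Let $F=W_N1_E$ with $E$ finite. Theorem A gives $\|F\|_2\lesssim|E|^{1/2}$. The values of $F$ lie in $q^{-N/2}\mathbb Z$ and are bounded by $Cq^{N/2}$. Splitting the integral at $q^{-N/2}$ and using Cauchy–Schwarz, we get
$$\|F\|_{2,1}=\int_0^\infty\mu_F(\lambda)^{1/2}d\lambda\le\|F\|_2+\|F\|_2\Big(\int_{q^{-N/2}}^{Cq^{N/2}}\frac{d\lambda}\lambda\Big)^{1/2}\lesssim N^{1/2}|E|^{1/2}.$$
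Since $\|\cdot\|_{2,1}$ is a norm, the layer-cake decomposition gives $\|W_N\|_{2;1,1}\lesssim N^{1/2}$.

Now use the complex interpolation formula $[\ell^{2,1},\ell^2]_\theta=\ell^{2,t}$, where $1/t=1-\theta/2$ [C]. It gives $\|W_N\|_{2;t,t}\lesssim N^{1/t-1/2}$. The inclusion $\ell^{2,s}\subset\ell^{2,t}$ finishes the proof. ∎

## 6. Proof of Theorem E

By monotone convergence we may assume that $f_n=0$ for $n>n_0$. Put $a=\mathcal Af$, and write $h(x)$ for the level of $x$.

Fix $x\in X$ and $n\in\mathbb Z$, and let $n_+=\max(n,0)$. The number of vertices of level $h(x)+n$ at distance $|n|+2j$ from $x$ is $q^{n_+}$ for $j=0$, and $(1-q^{-1})q^{n_++j}$ for $j\ge1$. Hence
$$\sum_{y:\,h(y)=h(x)+n}f_{d(x,y)}=q^{n/2}a(n).$$

The kernel $K(x,y)$ of $T_f^2$ is symmetric and nonnegative. Applying the last formula twice shows that its sum over $\{y:h(y)=h(x)+n\}$ is $q^{n/2}(a*a)(n)$. Therefore
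$$\|T_f1_E\|_2^2=\sum_{x\in E}\Big(\sum_{\substack{y\in E\\h(y)=h(x)}}K(x,y)+2\sum_{\substack{y\in E\\h(y)<h(x)}}K(x,y)\Big)\le|E|\sum_{n\in\mathbb Z}q^{-|n|/2}(a*a)(n). \tag{12}$$
Since $a$ is even, the last sum is the right side of Theorem E.

For the reverse inequality, let $E$ consist of the vertices contained in $[0,1)$ with level at most $R$. If $x\in E$ and $h(x)\ge2n_0$, then every $y$ with $K(x,y)\ne0$ and $h(y)\le h(x)$ lies in $E$. So the bracket in (12) attains its upper bound for all $x\in E$ outside a set whose size is bounded independently of $R$. Divide by $|E|$ and let $R\to\infty$. ∎

## References

[B] D. L. Burkholder, *Martingale transforms*, Ann. Math. Statist. 37 (1966), 1494–1504.

[C] A. P. Calderón, *Intermediate spaces and interpolation, the complex method*, Studia Math. 24 (1964), 113–190.

[CMS1] M. Cowling, S. Meda, A. G. Setti, *An overview of harmonic analysis on the group of isometries of a homogeneous tree*, Exposition. Math. 16 (1998), 385–423.

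[CMS2] M. Cowling, S. Meda, A. G. Setti, *Invariant operators on function spaces on homogeneous trees*, Colloq. Math. 80 (1999), 53–61.

[CMW] D. Celotto, S. Meda, B. Wróbel, *$L^p$ spherical multipliers on homogeneous trees*, arXiv:1607.05502.

[H] R. A. Hunt, *On $L(p,q)$ spaces*, Enseign. Math. 12 (1966), 249–276.

[I] A. D. Ionescu, *An endpoint estimate for the Kunze–Stein phenomenon and related maximal operators*, Ann. of Math. 152 (2000), 259–275.

[KR] P. Kumar, S. K. Rano, *Analysis of $L^p$-type estimates of Poisson transform on homogeneous trees*, arXiv:1808.09659.

[MZ] A. M. Mantero, A. Zappa, *The Poisson transform and representations of a free group*, J. Funct. Anal. 51 (1983), 372–399.

[P] T. Pytlik, *Radial convolutors on free groups*, Studia Math. 78 (1984).

[PS] T. Pytlik, R. Szwarc, *Weak type radial convolution operators on free groups*, Studia Math. 186 (2008), 77–86; arXiv:0704.1859.

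[V] A. Veca, *The Kunze–Stein phenomenon on the isometry group of a tree*, Bull. Austral. Math. Soc. 65 (2002), 153–174.
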